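\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{mythm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\newcommand{\Op}{\mathcal O}
\newcommand{\dd}{\,\mathrm d}

\title{A short proof of the growth dichotomy\\ for cocycles on $L^p$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
López Neumann and Paucar proved that a compactly generated locally compact group without property $FL^p$, where $2\le p<\infty$, has a 1-cocycle on a separable $L^p$-space that grows at least like $n^{1/p}$. We give a short proof, with a better constant, that uses neither circumcenters nor ultraproducts. Rescalings of a given action are assembled into one continuous cocycle with values in bounded sequences. The sublattice generated by this cocycle yields a separable $L^p$-space and a continuous action on it without almost fixed points. Clarkson's inequality then gives the growth by induction. The method also recovers their theorem for classes of $p$-uniformly convex spaces.

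\vspace*{2mm}\noindent 2020 Mathematics Subject Classification: 20J06, 22D55, 46B42.

\vspace*{2mm}\noindent Keywords and Phrases: growth of cocycles, property $FL^p$, displacement, Banach lattices.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $G$ is a locally compact group, $S$ is a compact subset with $G=\bigcup_{n\ge0}S^n$, and $|g|_S=\min\{n\ge 0: g\in S^n\}$. (To allow inverses in words, replace $S$ by $S\cup S^{-1}$.) Banach spaces are real, and $\Op(E)$ is the group of linear isometries of $E$. A continuous affine isometric action of $G$ on $E$ has the form
\[
  gx=\pi(g)x+b(g).
\]
Here $\pi\colon G\to\Op(E)$ is a strongly continuous representation, and $b$ belongs to the space $Z^1(G,\pi)$ of \emph{1-cocycles}: it is continuous and $b(gh)=b(g)+\pi(g)b(h)$. Our subject is the growth of $\sup_{|g|_S\le n}\|b(g)\|$ with $n$.

\paragraph{The theorem of López Neumann and Paucar}

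Lafforgue \cite{Laf} showed that if $G$ fails property $(T)$, then some cocycle on a Hilbert space grows at least like $\sqrt n$. The corresponding hypothesis for $L^p$-spaces is the failure of the following property, which comes from \cite{BFGM}.

\begin{defn}
The group $G$ has \emph{property $FL^p$} if it admits no fixed-point-free continuous affine isometric action on a separable $L^p$-space.
\end{defn}

\begin{thm}[{\cite[Theorem 1]{LNP}}]\label{thm:LNP}
Let $2\le p<\infty$. If $G$ fails $FL^p$, then some strongly continuous isometric representation of $G$ on a separable $L^p$-space has a nonzero cocycle $b$ such that, for all $n\ge1$,
\[
 \sup_{|g|_S\le n}\|b(g)\|\ \ge\ \left(\frac12\Big(\frac{n-1}{2^{p-1}}+1\Big)^{1/p}-2\right)\sup_{|g|_S\le 1}\|b(g)\|.
\]
\end{thm}

We prove this theorem in a slightly stronger form.

\begin{mythm}\label{thm:main}
Let $2\le p<\infty$ and $0<\kappa<\frac12$. If $G$ fails $FL^p$, then some strongly continuous isometric representation of $G$ on a separable $L^p$-space has a nonzero cocycle $b$ such that, for all $n\ge1$,
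\[
 \sup_{|g|_S\le n}\|b(g)\|\ \ge\ \kappa\, n^{1/p}\sup_{|g|_S\le 1}\|b(g)\|.
\]
\end{mythm}

\begin{rem}
Since $(t+1)^{1/p}\le t^{1/p}+1$, the factor in Theorem \ref{thm:LNP} is less than $2^{1/p-2}n^{1/p}\le 2^{-3/2}n^{1/p}$. So Theorem \ref{thm:LNP} follows from the case $\kappa=2^{-3/2}$.
\end{rem}

López Neumann and Paucar also treat classes of uniformly convex spaces \cite[Theorem 2]{LNP}. We recover that result without its additive term $-2$. The terminology is recalled in Section \ref{sec:convex}.

\begin{mythm}\label{thm:general}
Let $2\le p<\infty$ and $c>0$. Let $\X$ be a class of $(p,c)$-uniformly convex metric spaces, on one of which $G$ acts continuously by isometries with no fixed point. Assume that either
\begin{enumerate}
\item[(1)] $G$ is discrete and $\X$ is stable under scaling and ultraproducts, or
\item[(2)] $\X$ consists of Banach spaces and is stable under smoothing.
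\end{enumerate}
Then $G$ acts continuously by isometries on some $F\in\X$, with a point $z$ such that $\sup_{|g|_S\le1}d(gz,z)=1$ and, for all $n\ge 1$,
\[
 \sup_{|g|_S\le n}d(gz,z)\ \ge\ \tfrac12\big(c(n-1)+1\big)^{1/p}.
\]
\end{mythm}

\paragraph{Comparison with earlier proofs}

The proof of Theorem \ref{thm:LNP} in \cite{LNP} starts from an inequality for the circumcenters of nested sets. An iteration, modelled on \cite{Laf}, produces cocycles that grow fast up to a finite radius. These are averaged, with control of the errors, and placed in an ultraproduct. Results of Heinrich \cite{Hei} and de la Salle \cite[Propositions 4.11 and 4.12]{dlS} provide a continuous action on an $L^p$-space, and an appendix makes this space separable.

Two changes of order remove most of this work.
\begin{itemize}
\item \emph{We choose the space before taking the limit.} It is the sublattice generated by one continuous cocycle with values in bounded sequences. It is separable by construction, and the cocycle relation makes the action on it continuous. A diagonal subsequence then suffices for the limit. This replaces the ultraproduct, the results of \cite{Hei,dlS} and the appendix.
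\item \emph{We estimate growth after taking the limit.} The limit only has to preserve the absence of almost fixed points, which is unaffected by a change of base point. So averaging leaves no error to track, and an induction on midpoints replaces the circumcenters and the iteration.
\end{itemize}
Beyond basic functional analysis, Theorem \ref{thm:main} uses three classical facts, all stated below: Clarkson's inequality, Kakutani's description of $L^p$-spaces, and the Banach--Lamperti theorem. The second also underlies Heinrich's result, and the third is also used in \cite{LNP}. We do not need $G$ to be second countable, nor $S$ to be symmetric or a neighborhood of the identity.

Several ingredients are borrowed. Removing almost fixed points by rescaling goes back to Korevaar--Schoen \cite{KS}, Shalom \cite{Sha} and Gromov \cite[3.8]{Gro}. Apart from separability, the statement of Proposition \ref{prop:gap} appears in \cite[Section 4.3]{TV}, with a reference to Gromov. Our choice of base points is the convex case of Ekeland's principle \cite{Eke}, and we average them as in \cite{LNP}. Lemma \ref{lem:midpoint} is the $p$-convex version of an estimate of Breuillard and Fujiwara for CAT(0) spaces \cite[Lemma 1.7]{BF}, which they relate to Lafforgue's argument. Lemma \ref{lem:positive} is the real form of a reduction of Marrakchi and de la Salle \cite[Proposition 4.1]{MdlS}. Our sublattice is akin to the $\sigma$-algebra in de la Salle's argument in \cite[Appendix A]{LNP}, which is formed after the limit and is used only for separability.

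For finitely generated groups there is another route to the order $n^{1/p}$: combine the existence of harmonic cocycles \cite[Theorem 5.7]{Opp} with their average growth \cite[Theorem 3]{LNP}. It relies on ultraproducts, and passing from averages to suprema costs a constant that depends on $S$.

\paragraph{Outline of the paper}

Section \ref{sec:prelim} collects what we need about displacement, midpoints and lattices. Theorem \ref{thm:main} is proved in Section \ref{sec:Lp}. Section \ref{sec:convex}, on which Theorem \ref{thm:main} does not depend, proves Theorem \ref{thm:general}.

\section{Preliminaries}\label{sec:prelim}

We fix notation, show that a lower bound on displacement forces orbits to grow, and recall the order structure of $L^p$-spaces.

\subsection{Word length and displacement}

Adding the identity $e$ to $S$ does not change word lengths. We therefore assume $e\in S$, so that $S^n=\{g:|g|_S\le n\}$. By Baire's theorem some $S^n$ has nonempty interior, so $|\cdot|_S$ is bounded on compact sets. Integrals over $G$ are taken against a left Haar measure. A \emph{density} is a nonnegative $\phi\in C_c(G)$ of integral $1$, and we write $(g\phi)(h)=\phi(g^{-1}h)$.

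The \emph{displacement} of a continuous isometric action on a metric space is the function
\[
 \delta(x)=\max_{s\in S}d(sx,x).
\]
It is $2$-Lipschitz and satisfies $d(gx,x)\le |g|_S\,\delta(x)$, so its zeros are the fixed points. For an affine action it is convex.

\subsection{Midpoints and growth of orbits}

Consider the following condition on a metric space $X$, for some $\gamma>0$: for all $x,y\in X$ there is $m\in X$ such that
\begin{equation}\label{eq:mid}
 \max\{d(x,z),d(y,z)\}^p\ \ge\ d(m,z)^p+\gamma\, d(x,y)^p\qquad\text{for all }z\in X.
\end{equation}
In an $L^p$-space with $2\le p<\infty$ it holds with $m=\frac{x+y}2$ and $\gamma=2^{-p}$. This is seen by putting $u=x-z$ and $v=y-z$ in Clarkson's inequality \cite{Cla}:
\[
 \Big\|\frac{u+v}2\Big\|^p+\Big\|\frac{u-v}2\Big\|^p\le\frac{\|u\|^p+\|v\|^p}2 .
\]

\begin{lem}\label{lem:midpoint}
Let $G$ act continuously by isometries on a space $X$ satisfying \eqref{eq:mid}, and let $\delta_0=\inf_X\delta$. For all $x,z\in X$ and $n\ge1$,
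\[
 \max_{g\in S^n}d(gx,z)^p\ \ge\ \big(2^{-p}+\gamma(n-1)\big)\,\delta_0^p .
\]
\end{lem}

\begin{proof}
Pick $s\in S$ with $d(x,sx)\ge\delta_0$. One of $x$ and $sx$ is at distance at least $\delta_0/2$ from $z$, which is the case $n=1$. Let $m$ be the point given by \eqref{eq:mid} for the pair $x,sx$. For $g\in S^n$, applying \eqref{eq:mid} at $g^{-1}z$ gives
\[
 \max\{d(gx,z),d(gsx,z)\}^p\ \ge\ d(gm,z)^p+\gamma\delta_0^p .
\]
Both $g$ and $gs$ lie in $S^{n+1}$. So the statement for $n$ at $m$ implies the statement for $n+1$ at $x$.
\end{proof}

\subsection{\texorpdfstring{$L^p$}{Lp}-spaces as Banach lattices}

A \emph{sublattice} of a Banach lattice is a linear subspace stable under $v\mapsto|v|$.

\begin{thm}[Kakutani, see {\cite[Theorem 1.b.2]{LT}}]\label{thm:kakutani}
Let $1\le p<\infty$. A Banach lattice in which $\|v\|^p=\|v^+\|^p+\|v^-\|^p$ for all $v$ is linearly isometric to an $L^p$-space.
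\end{thm}

The hypothesis is usually written as $\|x+y\|^p=\|x\|^p+\|y\|^p$ whenever $x\wedge y=0$. To obtain that form, take $v=x-y$.

Every separable $L^p$-space is isometric to $L^p(\Omega)$ for a standard $\sigma$-finite measure space $\Omega$. The isometries of such a space are known.

\begin{thm}[Banach--Lamperti \cite{Lam}]\label{thm:lamperti}
Let $2<p<\infty$. Every element of $\Op(L^p(\Omega))$ has the form $f\mapsto h\cdot(f\circ\tau)$, where $\tau$ is an automorphism of $\Omega$ preserving the measure class and $h$ is a nowhere vanishing measurable function.
\end{thm}

The sign of $h$ can be removed by doubling $\Omega$.

\begin{lem}\label{lem:positive}
Let $2<p<\infty$. If $G$ fails $FL^p$, it has a fixed-point-free continuous affine isometric action on an $L^p$-space whose linear part commutes with $f\mapsto|f|$.
\end{lem}

\begin{proof}
Take a fixed-point-free action on $L^p(\Omega)$, with cocycle $b$ and linear part $\pi(g)f=h_g\cdot(f\circ\tau_g)$. On $L^p(\Omega\times\{\pm1\})$ the formula
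\[
 (\hat\pi(g)f)(\omega,t)=|h_g(\omega)|\,f\big(\tau_g\omega,\ t\operatorname{sgn}h_g(\omega)\big)
\]
defines linear isometries that commute with $f\mapsto|f|$. They satisfy $\hat\pi(g)J=J\pi(g)$, where $(Jf)(\omega,t)=tf(\omega)$. Every element of the new space is the sum of a part $Jf_1$ that is odd in $t$ and a part $|Jf_2|-|Jf_3|$ that is even in $t$, and $\hat\pi(g)$ acts on it by applying $\pi(g)$ to each $f_j$. Hence $\hat\pi$ is a strongly continuous representation that preserves parity, and $Jb\in Z^1(G,\hat\pi)$. If the resulting affine action fixed a point with odd part $Jf_1$, the original action would fix $f_1$.
\end{proof}

\section{Growth of cocycles on \texorpdfstring{$L^p$}{Lp}-spaces}\label{sec:Lp}

In view of Lemma \ref{lem:midpoint}, Theorem \ref{thm:main} only requires an action with $\inf\delta>0$. We first build an action on bounded sequences, and then extract an $L^p$-space from it.

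\subsection{A cocycle with values in bounded sequences}

Let $\ell^\infty(E)$ be the space of bounded sequences $v=(v_i)_{i\ge1}$ in $E$, with the supremum norm. An isometric representation $\pi$ on $E$ acts on $\ell^\infty(E)$ coordinatewise. This action, still written $\pi$, need not be strongly continuous.

\begin{lem}\label{lem:sequence}
Suppose that $G$ has a fixed-point-free continuous affine isometric action on a reflexive Banach space $E$, with linear part $\pi$. Then there is a norm-continuous cocycle $\beta\colon G\to\ell^\infty(E)$ for $\pi$ such that
\begin{equation}\label{eq:gap}
 \liminf_{i\to\infty}\ \max_{s\in S}\big\|\big(\pi(s)v+\beta(s)-v\big)_i\big\|\ \ge\ 1\qquad\text{for all }v\in\ell^\infty(E).
\end{equation}
\end{lem}

\begin{proof}
The function $x\mapsto\delta(x)+\|x\|/i$ is convex, continuous and tends to infinity with $\|x\|$. By reflexivity it attains its minimum at some $x_i$. Thus $\delta(x_i+w)\ge\delta(x_i)-\|w\|/i$ for all $w\in E$. Since there is no fixed point, we can define cocycles
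\[
 a_i(g)=\frac{gx_i-x_i}{\delta(x_i)},\qquad\text{with }\ \|a_i(g)\|\le|g|_S .
\]
Taking $w=\delta(x_i)v_i$ gives $\max_{s\in S}\|\pi(s)v_i+a_i(s)-v_i\|\ge1-\|v_i\|/i$. So the cocycle $a=(a_i)_i$ satisfies \eqref{eq:gap}.

To make it continuous we move the origin. For a density $\phi$, put $u_\phi=\big(\int\phi(h)a_i(h)\dd h\big)_i\in\ell^\infty(E)$. The cocycle relation and the bound on $a_i$ give
\begin{equation}\label{eq:average}
 \pi(g)u_\phi+a(g)=u_{g\phi},\qquad \|u_\phi-u_\psi\|\le\int|\phi(h)-\psi(h)|\,|h|_S\dd h .
\end{equation}
In particular $g\mapsto u_{g\phi}$ is continuous, because $\phi$ is uniformly continuous with compact support. Fix a density $\chi$ and set
\[
 \beta(g)=\pi(g)u_\chi+a(g)-u_\chi=u_{g\chi}-u_\chi .
\]
This cocycle is continuous, and \eqref{eq:gap} for $\beta$ at $v$ is \eqref{eq:gap} for $a$ at $v+u_\chi$.
\end{proof}

\subsection{The sublattice generated by the cocycle}

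\begin{prop}\label{prop:gap}
Let $2\le p<\infty$. If $G$ fails $FL^p$, it has a continuous affine isometric action on a separable $L^p$-space with $\delta\ge1$ everywhere.
\end{prop}

\begin{proof}
Suppose first that $p>2$. Apply Lemma \ref{lem:sequence} to the action on an $L^p$-space $E$ given by Lemma \ref{lem:positive}. Let $V$ be the closed sublattice of $\ell^\infty(E)$ generated by $\beta(G)$. The set $\beta(G)$ is a countable union of compact metric spaces, so it is separable, and hence so is $V$.

Consider the vectors $v$ for which $g\mapsto\pi(g)v$ is a continuous map from $G$ into $V$. They form a closed sublattice, since each $\pi(g)$ is a linear isometry commuting with $v\mapsto|v|$. They include every $\beta(h)$, since
\begin{equation}\label{eq:cocycle}
 \pi(g)\beta(h)=\beta(gh)-\beta(g).
\end{equation}
So they include all of $V$, and $gv=\pi(g)v+\beta(g)$ is a continuous action on $V$.

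The seminorms $N_i(v)=\|v_i\|$ are $\pi$-invariant and $1$-Lipschitz on the separable space $V$. By the diagonal argument, a subsequence converges uniformly on compact sets to a $\pi$-invariant seminorm $N$. The set $\{sv-v:s\in S\}$ is compact, so \eqref{eq:gap} gives
\begin{equation}\label{eq:N}
 \max_{s\in S}N(sv-v)\ge1\qquad\text{for all }v\in V.
\end{equation}
Let $F$ be the completion of $V/\ker N$ for the norm $N$. The map $V\to F$ is a contraction with dense image. Therefore $F$ is separable and inherits a continuous affine isometric action with $\delta\ge1$.

Each $N_i$, and hence $N$, satisfies
\[
 |v|\le|w|\ \Longrightarrow\ N(v)\le N(w),\qquad\quad N(v)^p=N(v^+)^p+N(v^-)^p .
\]
By the first property, the lattice operations pass continuously to $F$ and make it a Banach lattice. By the second and Theorem \ref{thm:kakutani}, $F$ is an $L^p$-space.

If $p=2$, start from any fixed-point-free action on an $L^2$-space and read ``subspace'' for ``sublattice''. Then $N$ inherits the parallelogram identity from the $N_i$, so $F$ is a separable Hilbert space.
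\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take the action of Proposition \ref{prop:gap}, and let $\delta_0=\inf\delta\ge1$. As $2\kappa<1$, there is a point $x$ with $2\kappa\,\delta(x)\le\delta_0$. The cocycle $b(g)=gx-x$ has $\sup_{|g|_S\le1}\|b(g)\|=\delta(x)>0$. Lemma \ref{lem:midpoint}, with $\gamma=2^{-p}$ and $z=x$, gives
\[
 \sup_{|g|_S\le n}\|b(g)\|\ \ge\ \tfrac12\,n^{1/p}\delta_0\ \ge\ \kappa\,n^{1/p}\delta(x).\qedhere
\]
\end{proof}

\section{Growth of orbits on uniformly convex spaces}\label{sec:convex}

We now prove Theorem \ref{thm:general}, treating its two cases in turn. Its hypotheses involve a non-principal ultrafilter $\U$ on $\mathbb N$, which we fix. The definitions are those of \cite{LNP}.

\begin{defn}
A complete uniquely geodesic space is \emph{$(p,c)$-uniformly convex} if every constant speed geodesic $(x_t)_{0\le t\le1}$ and every point $z$ satisfy
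\[
 d(x_t,z)^p\le(1-t)\,d(x_0,z)^p+t\,d(x_1,z)^p-c\,t(1-t)\,d(x_0,x_1)^p .
\]
A class $\X$ is \emph{stable under scaling and ultraproducts} if it is closed under multiplying metrics by positive constants and under pointed ultraproducts along $\U$. A class $\X$ of Banach spaces is \emph{stable under smoothing} if, for all strongly continuous isometric representations $\pi_i$ on spaces $E_i\in\X$, it contains the closed subspace $E_\U$ of $\prod_\U E_i$ spanned by the classes of the sequences
\begin{equation}\label{eq:smooth}
 \Big(\int f(g)\,\pi_i(g)v_i\dd g\Big)_i,\qquad f\in C_c(G),\quad \sup_i\|v_i\|<\infty .
\end{equation}
\end{defn}

Taking $t=\frac12$ gives \eqref{eq:mid} with $\gamma=c/4\ge 2^{-p}c$. By Lemma \ref{lem:midpoint}, it is therefore enough to find a continuous isometric action on some $F\in\X$ and a point $z\in F$ with
\begin{equation}\label{eq:min}
 \delta(z)=\inf_F\delta=1 .
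\end{equation}

\subsection{Discrete groups and metric spaces}

\begin{proof}[Proof of Theorem \ref{thm:general} (1)]
This is the usual rescaling argument. Let $G$ act on $X\in\X$ with no fixed point. For each $i\ge1$ there is $x_i\in X$ such that
\[
 d(y,x_i)\le i\,\delta(x_i)\quad\Longrightarrow\quad\delta(y)\ge(1-1/i)\,\delta(x_i).
\]
Otherwise we could move repeatedly to a point $y$ violating this condition. Displacements and step lengths would decay geometrically, and the limit would be a fixed point.

Let $F\in\X$ be the ultraproduct of the pointed spaces $(X,d/\delta(x_i),x_i)$. The group acts on $F$ because $d(gx_i,x_i)\le|g|_S\,\delta(x_i)$. As $S$ is finite, the displacement of a point $(y_i)_i$ of $F$ is $\lim_\U\delta(y_i)/\delta(x_i)$. This is at least $1$, with equality at $z=(x_i)_i$, which proves \eqref{eq:min}.
\end{proof}

\subsection{Locally compact groups and Banach spaces}

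\begin{proof}[Proof of Theorem \ref{thm:general} (2)]
Spaces in $\X$ are uniformly convex, hence reflexive, and their isometries are affine by the Mazur--Ulam theorem. Apply Lemma \ref{lem:sequence} to a fixed-point-free action on $E\in\X$, and keep the notation of its proof.

Let $V\subset\ell^\infty(E)$ be the closed subspace of all $v$ such that $g\mapsto\pi(g)v$ is continuous. It is $\pi$-invariant and contains $\beta(G)$ by \eqref{eq:cocycle}, so it carries the continuous action $gv=\pi(g)v+\beta(g)$. Put $N(v)=\lim_\U\|v_i\|$. This limit of $1$-Lipschitz functions is uniform on compact sets, so \eqref{eq:N} holds. Thus $G$ acts continuously on the completion $F$ of $V/\ker N$, with $\delta\ge1$. The sequences \eqref{eq:smooth}, with $\pi_i=\pi$, lie in $V$ because translation is continuous in $L^1(G)$. They are dense in $V$, as one sees by letting $f$ run through an approximate identity. Hence $F=E_\U\in\X$.

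It remains to find $z\in F$ with $\delta(z)\le1$. For a density $\phi$, we have $u_\phi-u_\chi\in V$ by \eqref{eq:average}; let $z_\phi$ be its image in $F$. Define a continuous affine map of $F$ by $A_\phi x=\int\phi(g)\,gx\dd g$. By \eqref{eq:average} we have $gz_\psi=z_{g\psi}$, and so $A_\phi z_\psi=z_{\phi*\psi}$.

Let the support of $\psi$ shrink to $e$. The net $(z_\psi)$ is bounded, so it has a weak cluster point $z$. Also $z_{\phi*\psi}\to z_\phi$ in norm, by \eqref{eq:average}. Since $A_\phi$ is weakly continuous, $A_\phi z=z_\phi$ for every density $\phi$.

Given $s\in S$, let $\phi^s$ be the density of the image of $\phi(g)\dd g$ under $g\mapsto gs$. Then $A_\phi(sz)=A_{\phi^s}z=z_{\phi^s}$, and therefore
\[
 \|A_\phi(sz)-A_\phi z\|\ \le\ \|u_{\phi^s}-u_\phi\|\ \le\ \sup_i\int\phi(g)\,\|a_i(gs)-a_i(g)\|\dd g\ =\ \sup_i\|a_i(s)\|\ \le\ 1 .
\]
Shrinking the support of $\phi$ to $e$ gives $\|sz-z\|\le1$, which proves \eqref{eq:min}.
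\end{proof}

\end{document}
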